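# A one-page proof of the Ahle–Knudsen tensor sketch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahle and Knudsen showed that iterating a sketch for order-two tensors $c$ times increases its error by only a factor $O(\sqrt c)$. Their proof rests on Hitczenko's decoupling theorem. We prove the same theorem, with an explicit constant, from Taylor's formula and the inequalities of Bernoulli and Minkowski. Separately, we give a short direct proof of a subspace embedding bound that contains both of their headline applications.

## 1. Results and background

Write $|x|$ for the Euclidean norm and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Logarithms are natural, $0<\varepsilon\le1$, and $0<\delta<1$.

Following [1], a random matrix $M$ has the **$(\varepsilon,\delta)$-Strong JL Moment Property** if, for every unit vector $x$,
$$
\mathbb E|Mx|^2=1,\qquad
\big\||Mx|^2-1\big\|_p\le\frac{\varepsilon}{e}\sqrt{\frac{p}{\log(1/\delta)}}
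\quad\text{for all real }2\le p\le\log(1/\delta).
$$

We use the recursive sketch of [1], started from a fixed unit vector $z_0\in\mathbb R^m$. Let $M_1,\dots,M_c$ be independent copies of a random matrix $M\in\mathbb R^{m\times md}$. Define $M'\in\mathbb R^{m\times d^c}$ by
$$
M'x=A_c\cdots A_1(z_0\otimes x),\qquad A_i=M_i\otimes I_{d^{c-i}}.\tag{1}
$$
By the mixed product rule,
$$
M'(x^{(1)}\otimes\dots\otimes x^{(c)})=z_c,\qquad\text{where } z_i=M_i(z_{i-1}\otimes x^{(i)}).\tag{2}
$$

**Theorem 1 (General Sketch theorem of [1]).** *Suppose that $M$ has the $(\varepsilon/(6\sqrt c),\delta)$-Strong JL Moment Property and can be applied to any $z\otimes y$, with $z\in\mathbb R^m$ and $y\in\mathbb R^d$, in time $T$. Then $M'$ has the $(\varepsilon,\delta)$-Strong JL Moment Property on all of $\mathbb R^{d^c}$, and can be applied to $x^{(1)}\otimes\dots\otimes x^{(c)}$ in time $O(cT)$.*

This is the statement proved in [1, Section 3], with $6$ in place of an unspecified universal constant. As printed, Theorem 1 of [1] has $\varepsilon/\sqrt c$ in both hypothesis and conclusion. That is a misprint, and the appendix shows that the printed version is false.

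### The known proof

The difficulty is to show that the errors of the $c$ factors in (1) accumulate like $\sqrt c$ rather than $c$, with no loss depending on $p$. For $p=2$ a simple induction suffices [2, Lemma 15]. For general $p$, the proof in [1, Lemma 7] has four steps:

1. Build a decoupled tangent sequence from a second set of random matrices.
2. Compare it with the original increments by Hitczenko's theorem [3]. It is essential that the constant in that theorem does not depend on $p$.
3. Apply a Khintchine-type inequality to the conditionally independent sum.
4. Control the resulting random square function by induction.

The same product lemma underlies the high-probability moment bounds in the merged paper [2], and the recent embedding bounds for tensor-train sketches [4]. I know of no other proof of it.

### What is new

We replace these steps by one elementary inequality for a single real random variable (Lemma 3). With it, the second-moment induction works for every real $p\ge2$. Section 2 is the complete proof. It uses no decoupling, symmetrization, Khintchine inequality or martingale inequality.

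We also treat the two embeddings of a $\lambda$-dimensional subspace announced in the abstract of [1]. The first two rows below give them as stated in [1, Table 1]. As there, $\tilde O$ hides factors polylogarithmic in $c,d,\lambda,m,1/\varepsilon$.

| Source | Rows $m$ | Time per rank-one tensor |
|---|---|---|
| [1], using Krahmer–Ward [5] | $\tilde O(c\lambda\varepsilon^{-2}\log^{O(1)}(1/\delta))$ | $\tilde O(cdm)$ |
| [1], fast version | $\tilde O(c\lambda^2\varepsilon^{-2}\log^3(1/\delta))$ | $\tilde O(c(d+m))$ |
| Theorem 2 below | $\tilde O(c\lambda\varepsilon^{-2}\log^3(1/\delta))$ | $\tilde O(c(d+m))$ |

**Theorem 2.** *There is a sketch of the form (1) with*
$$
m=O\Big(c\,\lambda\,\varepsilon^{-2}\log^3\frac{2c\lambda d}{\varepsilon\delta}\Big)
$$
*rows that can be applied to rank-one tensors in time $O(c(m\log m+d\log d))$ and has the following property. For every $\lambda$-dimensional subspace $\Lambda\subseteq\mathbb R^{d^c}$, with probability at least $1-\delta$,*
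$$
(1-\varepsilon)|x|^2\le|M'x|^2\le(1+\varepsilon)|x|^2\qquad\text{for all }x\in\Lambda.
$$

For comparison, the fast sketch of [2, Theorem 3] is also linear in $\lambda$, but has a factor $c^4$ in its number of rows. It also handles regularization and sparse inputs, which we do not consider. Theorem 2 is proved in Section 3 and is not needed for Theorem 1.

### Credit for the methods

Iterating a bound on $\|a+Y\|_p^2$ by Minkowski's inequality is familiar from hypercontractivity [6] and uniform smoothness [7]. Huang, Niles-Weed, Tropp and Ward [8] applied this method to random matrix products. However, the standard bound $\|a+Y\|_p^2\le a^2+(p-1)\|Y\|_p^2$ would lose a factor $\sqrt{\log(1/\delta)}$ in Theorem 1. Lemma 3 avoids the loss by using all the lower moments of $Y$, in the spirit of Latała [9] and Kannan [10].

Section 3 uses the trace method of Ahlswede and Winter [11] on a matrix martingale (compare [12]). Beretta and Musco [13] combined scalar Khintchine bounds with matrix concentration in a similar way for non-recursive sketches, obtaining a bound exponential in $c$.

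## 2. Proof of Theorem 1

**Lemma 3.** *Let $p\ge2$. Suppose that $\mathbb EY=0$ and $\|Y\|_q\le\sigma\sqrt q$ for all $2\le q\le p$. Then for every $a\in\mathbb R$,*
$$
\|a+Y\|_p^2\le a^2+30p\sigma^2 .
$$

*Proof.* The cases $a=0$ and $p=2$ are immediate. So assume $p>2$ and, by scaling, $a=1$. Let $n\ge2$ be the largest integer strictly below $p$, and put $Q=\{2,3,\dots,n\}\cup\{p\}$.

The function $|t|^p$ is $n$ times continuously differentiable on $\mathbb R$. Taylor's formula with Lagrange remainder gives, for all real $y$,
$$
|1+y|^p\le\sum_{k=0}^{n-1}\binom pk y^k+\binom pn(1+|y|)^{p-n}|y|^n
\le 1+py+\sum_{q\in Q}\Big(\frac{ep|y|}{q}\Big)^q .
$$
The second step uses $(1+|y|)^{p-n}\le1+|y|^{p-n}$, together with $\binom pk\le(ep/k)^k$ and $\binom pn\le p^n/n!\le e^p$.

Put $u=30p\sigma^2$ and take expectations. Since $4e^2\le30$,
$$
\mathbb E|1+Y|^p-1\le\sum_{q\in Q}\Big(\frac{ep\sigma}{\sqrt q}\Big)^q\le\sum_{q\in Q}2^{-q}\Big(\frac{pu}{q}\Big)^{q/2}.
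$$
For $2\le q\le p$, Bernoulli's inequality gives $1+pu/q\le(1+u)^{p/q}$, and so
$$
(pu/q)^{q/2}\le(1+pu/q)^{q/2}-1\le(1+u)^{p/2}-1 .
$$
As $\sum_{q\in Q}2^{-q}\le1$, we conclude that $\mathbb E|1+Y|^p\le(1+u)^{p/2}$. ∎

*Proof of Theorem 1.* The running time follows from (2). Put $\sigma=\varepsilon/\big(6e\sqrt{c\log(1/\delta)}\big)$.

**One factor.** Write a fixed vector $v$ in the domain of $A_i$ as $\sum_j v_j\otimes e_j$, with $v_j\in\mathbb R^{md}$. Then
$$
|A_iv|^2-|v|^2=\sum_j\big(|M_iv_j|^2-|v_j|^2\big).
$$
This has mean zero, and the triangle inequality gives
$$
\big\||A_iv|^2-|v|^2\big\|_q\le\sigma\sqrt q\,|v|^2\qquad\text{for }2\le q\le\log(1/\delta).\tag{3}
$$

**The product.** Fix a unit vector $x$ and let $X_i=|A_i\cdots A_1(z_0\otimes x)|^2$. Then $X_0=1$ and $X_c=|M'x|^2$. Given $M_1,\dots,M_{i-1}$, the increment $X_i-X_{i-1}$ has mean zero. Hence $\mathbb EX_c=1$.

Fix $2\le p\le\log(1/\delta)$ and $t\in\mathbb R$, and put $u=30p\sigma^2$. Condition on $M_1,\dots,M_{i-1}$. By (3), Lemma 3 applies to $Y=X_i-X_{i-1}$ and $a=X_{i-1}-t$, with $\sigma X_{i-1}$ in place of $\sigma$. It gives
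$$
\mathbb E\big[\,|X_i-t|^p\mid M_1,\dots,M_{i-1}\big]\le\big((X_{i-1}-t)^2+uX_{i-1}^2\big)^{p/2}.
$$
Take expectations and use Minkowski's inequality in $L^{p/2}$:
$$
\|X_i-t\|_p^2\le\|X_{i-1}-t\|_p^2+u\,\|X_{i-1}\|_p^2 .
$$
With $t=0$ this gives $\|X_i\|_p^2\le(1+u)^i$. With $t=1$ it then gives
$$
\|X_c-1\|_p^2\le u\sum_{i=0}^{c-1}(1+u)^i=(1+u)^c-1 .\tag{4}
$$
Finally, let $s=\varepsilon^2p/(e^2\log(1/\delta))$, the square of the required bound. Then $cu=\frac56s\le\frac16$, so
$$
\|X_c-1\|_p^2\le e^{cu}-1\le\frac{cu}{1-cu}\le s.\qquad∎
$$

**Remarks.**

1. The product step uses only independence, the mean-zero property and (3). It therefore also proves the general product lemma [1, Lemma 7], with constant $6$.
2. The constant can be moved to the conclusion. If $M$ has the $(\varepsilon/\sqrt c,\delta)$ property, then $cu=30s$. By convexity, $e^{30s}-1\le21^2s$ for $0\le s\le e^{-2}$. So (4) gives the moment bounds for $M'$ with $21\varepsilon$ in place of $\varepsilon$.

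## 3. Proof of Theorem 2

This section uses two classical inequalities.

* **Khintchine** [14]. If $\xi$ is a vector of independent uniform signs and $\ell\ge1$, then $\|\langle\xi,w\rangle^2\|_\ell\le2\ell|w|^2$ for every fixed $w$.
* **Golden–Thompson** [15]. For real symmetric matrices, $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$.

**The sketch.** Pad with zeros so that $d$ is a power of two. Choose a power of two $m$, of the size stated in the theorem, such that
$$
m\ge200\,c\lambda\varepsilon^{-2}\ell^3,\qquad\text{where }\ell=\log(3cmd/\delta).
$$
We use the fast base sketch of [1, 2]. Let $F=H_mD\otimes H_dD'$, where $H_m,H_d$ are the $\pm1$ Walsh–Hadamard matrices and $D,D'$ are diagonal matrices of independent uniform signs. Let $M$ consist of $m$ rows of $F$, sampled independently and uniformly, and scaled by $m^{-1/2}$. Two fast Hadamard transforms and $O(m)$ multiplications compute $M(z\otimes y)$, so (2) gives the running time.

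Let $F_i$ be the copy of $F$ used for $M_i$, and let $r_{i1},\dots,r_{im}$ be its sampled rows. Let the columns of $U$ be an orthonormal basis of $\Lambda$, and put
$$
U_i=A_i\cdots A_1(z_0\otimes U),\qquad G_i=U_i^{\mathsf T}U_i .
$$
Then $G_0=I_\lambda$, and we must show that $\|G_c-I\|_{\rm op}\le\varepsilon$.

For a row $r$ of $F_i$, define the $\lambda\times\lambda$ matrix
$$
B_i(r)=U_{i-1}^{\mathsf T}(r^{\mathsf T}r\otimes I)\,U_{i-1}\succeq0 .
$$
Its average over the sampled rows is $G_i$. Its average over all rows is $G_{i-1}$, because $F_i^{\mathsf T}F_i=md\,I$.

**No row is large.** The row $r$ of $F_i$ with any fixed index has the form $(\xi\otimes\xi')^{\mathsf T}$, where $\xi,\xi'$ are independent sign vectors, independent of $U_{i-1}$. For a fixed $m\times d$ matrix $W$, Khintchine's inequality, used twice, and the triangle inequality give
$$
\|(\xi^{\mathsf T}W\xi')^2\|_\ell\le2\ell\,\big\||W\xi'|^2\big\|_\ell\le4\ell^2\|W\|_F^2 .
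$$
Given $U_{i-1}$, the quantity $\operatorname{tr}B_i(r)=\|(r\otimes I)U_{i-1}\|_F^2$ is a sum of such squares. The matrices $W$ that occur partition the entries of $U_{i-1}$, so the conditional $L^\ell$ norm of the sum is at most $4\ell^2\operatorname{tr}G_{i-1}$. By Markov's inequality and a union bound, except with probability $cmd\,e^{-\ell}=\delta/3$,
$$
\operatorname{tr}B_i(r)\le4e\ell^2\operatorname{tr}G_{i-1}\qquad\text{for all }i\text{ and all rows }r\text{ of }F_i.\tag{5}
$$

**One martingale for all levels.** Put $R=8e\ell^2\lambda$. Call level $i$ *good* if $G_{i-1}\preceq2I$ and $B_i(r)\preceq RI$ for every row $r$ of $F_i$. Reveal the randomness in the order $F_1,r_{11},\dots,r_{1m},F_2,\dots$. Whether level $i$ is good is then known before its rows are sampled. Define
$$
Z_{ij}=\mathbf 1_{\{i\text{ good}\}}\frac{B_i(r_{ij})-G_{i-1}}m,\qquad S_i=\sum_{k\le i}\sum_{j\le m}Z_{kj}.
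$$
On a good level, $B_i(r)^2\preceq R\,B_i(r)$. Hence, conditionally on everything revealed before $r_{ij}$,
$$
\mathbb EZ_{ij}=0,\qquad\|Z_{ij}\|_{\rm op}\le R/m,\qquad\mathbb EZ_{ij}^2\preceq(2R/m^2)I .
$$

Let $\theta=\varepsilon m/(4cR)$, so that $\|\theta Z_{ij}\|_{\rm op}\le1$. Since $e^t\le1+t+t^2$ on $[-1,1]$, we have conditionally
$$
\mathbb Ee^{\pm\theta Z_{ij}}\preceq e^{2R\theta^2/m^2}I .
$$
Removing the summands of $S_i$ one at a time with Golden–Thompson, last first, gives $\mathbb E\operatorname{tr}e^{\pm\theta S_i}\le\lambda e^{2cR\theta^2/m}$. By Markov's inequality and $64e\le200$,
$$
\Pr\big[\|S_i\|_{\rm op}>\varepsilon\big]\le2\lambda e^{2cR\theta^2/m-\theta\varepsilon}=2\lambda e^{-\varepsilon^2m/(8cR)}\le2\lambda e^{-\ell}\le\frac{2\delta}{3c}.
$$

**Conclusion.** With probability at least $1-\delta$, (5) holds and $\|S_i\|_{\rm op}\le\varepsilon$ for every $i$. On this event we show by induction that $G_i=I+S_i$.

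This is clear for $i=0$. If it holds for $i-1$, then $G_{i-1}\preceq2I$, and (5) gives $\operatorname{tr}B_i(r)\le R$ for every row $r$. So level $i$ is good, and $S_i-S_{i-1}=G_i-G_{i-1}$, which completes the induction. In particular, $\|G_c-I\|_{\rm op}\le\varepsilon$. ∎

## Appendix: the misprint in [1]

We show that the conclusion of Theorem 1 cannot have the same error parameter as the hypothesis, however $M'$ is constructed.

Take $\delta=e^{-2}$. The $(\eta,\delta)$ property of a random matrix $A$ then says that $|Ax|^2$ has mean $1$ and variance at most $\eta^2/e^2$ for every unit vector $x$.

Let $A$ be a random $m\times n$ matrix, $m\le n$, that satisfies the mean condition. Then $B=A^{\mathsf T}A$ has rank at most $m$, and $\mathbb E\operatorname{tr}B=n$. For $x$ uniform on the unit sphere,
$$
\mathbb E_x|Ax|^4=\frac{(\operatorname{tr}B)^2+2\operatorname{tr}(B^2)}{n(n+2)}\ge\frac{(1+2/m)(\operatorname{tr}B)^2}{n(n+2)}.
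$$
So some unit vector $x$ has
$$
\operatorname{Var}|Ax|^2\ge v(n):=\frac{n(m+2)}{m(n+2)}-1 .
$$
Equality holds for every $x$ when $A$ is $\sqrt{n/m}$ times the first $m$ rows of a Haar orthogonal matrix. Note that $v$ is strictly increasing.

Now take $m=100$, $d=2$, $c=10$ and $\varepsilon=e\sqrt{10/101}<1$. Since $v(200)=1/101$, some random $m\times md$ matrix has the $(\varepsilon/\sqrt c,\delta)$ property. Since $v(1024)>v(200)$, no random $m\times d^c$ matrix has it.
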